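# Higher order Lieb–Thirring inequalities from Bessel's inequality and the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lieb–Thirring inequalities of Förster and Östensson for polyharmonic operators with operator-valued potentials. The critical case, which contains the whole difficulty, follows from the Cauchy–Schwarz and Bessel inequalities and the maximum principle for harmonic functions. No Birman–Schwinger operator or majorization theory is used. With a different kernel, the same argument improves the constants and proves the critical inequality for every real order $l>d/2$.

## 1. Results and background

Let $\mathcal G$ be a separable complex Hilbert space. We write $\operatorname{tr}$ for the trace on $\mathcal G$ and $\operatorname{Tr}$ for the trace on $L^2(\mathbb R^d;\mathcal G)$. A *potential* is a weakly measurable function $V$ on $\mathbb R^d$ whose values are nonnegative compact operators on $\mathcal G$. We consider operators $T-V$. A potential $W$ of indefinite sign is covered by the form inequality $T+W\ge T-W_-$.

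For real $l\ge1$ put

$$
\nu=1-\frac1{2l},\qquad k_l=\frac{(2l-1)^{\nu}}{2l},\qquad \sigma_d(\xi)=\sum_{i=1}^d|\xi_i|^{2l}.
$$

Let $S_d=\sum_i(-\partial_i^2)^l$ be the operator with symbol $\sigma_d$. Its semiclassical constant is

$$
C_{\gamma,d}=(2\pi)^{-d}\int_{\mathbb R^d}(1-\sigma_d(\xi))_+^\gamma\,d\xi .
$$

**Theorem 1.** *Let $l\ge1$. For every potential on $\mathbb R$ with integrable trace,*

$$
\operatorname{Tr}\big((-\partial^2)^l-V\big)_-^{\nu}\le k_l\int_{\mathbb R}\operatorname{tr}V\,dx. \tag{1}
$$

*More generally, let $d\ge1$ and $\gamma\ge\nu$, and let $T$ be $S_d$ or $(-\Delta)^l$. Whenever the right side is finite,*

$$
\operatorname{Tr}(T-V)_-^\gamma\le\Big(\frac{k_l}{C_{\nu,1}}\Big)^dC_{\gamma,d}\int_{\mathbb R^d}\operatorname{tr}V^{\gamma+d/(2l)}\,dx. \tag{2}
$$

This contains Theorems 1.1, 1.6, 3.2 and 3.3 of Förster and Östensson [FÖ], together with their corollaries. For $l=2$ their constant is exactly $k_2=3^{3/4}/4$. For general $l>1$ they have $c_l=\zeta^{l-1}/(2l)$ in place of $k_l$, where $\zeta$ is the positive root of $l-1+lz-z^l$.

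To see that $k_l<c_l$, let

$$
g(z)=\frac{z^{l-1}+z^l}{2(1+z^l)}.
$$

The derivative $g'$ has the sign of $l-1+lz-z^l$, so $\max g=g(\zeta)=c_l$. At $z^l=2l-1$, the arithmetic–geometric mean inequality gives $g(z)>z^{l-1/2}/(1+z^l)=k_l$.

### Previous work

For $d<2l$, the smallest exponent for which a Lieb–Thirring inequality for $(-\Delta)^l$ can hold is

$$
\nu_d=1-\frac d{2l}.
$$

For scalar potentials, this critical case was proved by bracketing: by Weidl [W] for $l=d=1$, by Netrusov and Weidl [NW] for integer $l$, and by Frank [F] for $d=1$ and $1/2<l<1$. These results do not give the constants of Theorem 1.

For $l=1$, inequality (1) is the sharp bound of Hundertmark, Lieb and Thomas [HLT]. Hundertmark, Laptev and Weidl [HLW] extended it to operator-valued potentials, and [FÖ] adapts their argument to $l>1$. The recent sharp inequality of Read and Schulz [RS] concerns $l=\gamma=1$, away from the critical exponent.

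The argument of [HLW, FÖ] is the simplest earlier proof known to me. Its ingredients are:

1. compactness of the Birman–Schwinger operators, and the Birman–Schwinger principle with multiplicities;
2. Ky Fan's inequality, and a majorization lemma for averages of unitary conjugates;
3. an operator-valued integral representation which, with the convolution law for Cauchy densities, gives monotonicity of partial traces;
4. an induction over these partial traces, ending with the trace of a zero-energy operator.

### What is new

The proof in Section 2 dispenses with the first three ingredients, and its induction concerns a scalar function. We choose one trial function for each eigenvalue. The maximum principle selects a frequency shift, and a dimension count makes the shifted function orthogonal to its predecessors. Bessel's inequality then gives the result.

Three ideas are inherited: processing the eigenvalues from the lowest upward [HLT], using the Poisson kernel with frequency shifts [HLW], and comparing with a second order symbol [FÖ]. The passage from (1) to (2) is the standard one of [AL, LW], and is included in Section 3.

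Since no convolution law is needed, we can change the kernel. This gives a stronger result.

**Theorem 2.** *Let $d\ge1$, let $l>d/2$ be real, and put $\kappa=d/(2l)$. For every potential with integrable trace,*

$$
\operatorname{Tr}\big((-\Delta)^l-V\big)_-^{\nu_d}\le K_{l,d}\int_{\mathbb R^d}\operatorname{tr}V\,dx,
\qquad
K_{l,d}=\frac{\Gamma(l-d/2)}{(4\pi)^{d/2}\,\Gamma(l)}\big(\kappa^\kappa\nu_d^{\nu_d}\big)^{-(l-1)_+}.
$$

*For $l>1$ we have $K_{l,1}<k_l$, and $K_{l,1}$ may replace $k_l$ in Theorem 1.*

For $\partial^4-V$ on the line, the constant drops from $3^{3/4}/4\approx0.570$ to $3^{-3/4}\approx0.439$. I have not found these constants, or the critical inequality for non-integer $l$ and $d\ge2$, in the literature. No sharpness is claimed for $l\ne1$.

For completeness we also prove the remaining theorem of [FÖ], their Theorem 2.1, which treats $d=1$ and integer $l\ge2$. Let $L$ be the best constant in Theorem 2 for scalar potentials. Let $L^0$ be the best constant when only the lowest eigenvalue is kept.

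**Theorem 3.** *For every real $l>\max(1,d/2)$ we have $L^0<L$.*

Sections 2 and 3 form the complete proof of Theorem 1. Sections 4 and 5 prove Theorems 2 and 3.

### Conventions

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Inner products are linear in the first argument, and $|\cdot|$ also denotes the norm of $\mathcal G$.

In each statement, $\|V(\cdot)\|\in L^p$ for some $p\ge1$ with $p>d/(2l)$. By Sobolev's inequality, the form of $T-V$ is therefore closed and bounded below on $H^l(\mathbb R^d;\mathcal G)$.

Call a list $E_1\ge\dots\ge E_n>0$ *admissible* if for each $j$ there is a $j$-dimensional space $X_j\subset H^l$ such that

$$
(2\pi)^{-d}\int(|\xi|^{2l}+E_j)\,|\hat u|^2\,d\xi\le\int\langle Vu,u\rangle\,dx\qquad(u\in X_j). \tag{3}
$$

For example, the $-E_j$ may be the lowest eigenvalues, with $X_j$ spanned by the first $j$ eigenfunctions. By the min–max principle, $\operatorname{Tr}((-\Delta)^l-V)_-^\gamma$ is the supremum of $\sum_jE_j^\gamma$ over admissible lists. Thus we need not know in advance that the negative spectrum is discrete.

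## 2. Proof of the critical inequality (1)

### Two facts about the Poisson kernel

For $t>0$ let

$$
P_t(\xi)=\frac{t}{\pi(\xi^2+t^2)}.
$$

This is an even probability density. For $E>0$, define $t(E)$ by $E=(2l-1)\,t(E)^{2l}$.

The convex function $y\mapsto y^l$ lies above its tangent at $y=t^2$. With $t=t(E)$, this says $|\xi|^{2l}+E\ge l\,t^{2l-2}(\xi^2+t^2)$. Equivalently,

$$
\frac1{2\pi}\,\frac{E^\nu}{|\xi|^{2l}+E}\le k_l\,P_{t(E)}(\xi). \tag{A}
$$

If $\rho\ge0$ is continuous and vanishes at infinity, its Poisson integral $(P_t*\rho)(\eta)$ is harmonic in the upper half-plane and vanishes at infinity. The maximum principle on the half-plane $t\ge t_0$ gives

$$
\max_\eta\,(P_t*\rho)(\eta)\le\max_\eta\,(P_{t_0}*\rho)(\eta)\qquad(t\ge t_0>0). \tag{B}
$$

### The argument

Fix an admissible list and put $t_j=t(E_j)$, so that $t_1\ge\dots\ge t_n$. On bounded measurable $\mathcal G$-valued functions we use the semi-inner product

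$$
(f,g)_V=\int\langle Vf,g\rangle\,dx .
$$

For such $f$ the function $Vf$ is integrable. Hence $\widehat{Vf}$ is continuous and vanishes at infinity. Every $u\in H^l$ is bounded, because $\hat u\in L^1$.

**Step 1: Cauchy–Schwarz.** Let $u\in X_j$ with $(u,u)_V=1$. Fourier inversion and Cauchy–Schwarz give

$$
1=\Big|\int\langle\widehat{Vu},\hat u\rangle\frac{d\xi}{2\pi}\Big|^2
\le\int(|\xi|^{2l}+E_j)|\hat u|^2\frac{d\xi}{2\pi}\cdot\int\frac{|\widehat{Vu}|^2}{|\xi|^{2l}+E_j}\frac{d\xi}{2\pi}.
$$

The first factor is at most $1$ by (3). By (A), it follows that $E_j^\nu\le k_l\int P_{t_j}|\widehat{Vu}|^2\,d\xi$. Multiplication by $e^{i\eta x}$ translates the Fourier transform, so for every $\eta$,

$$
E_j^\nu\le k_l\,\big(P_{t_j}*|\widehat{Vf}|^2\big)(\eta),\qquad\text{where } f=e^{i\eta x}u. \tag{4}
$$

**Step 2: choice of trial functions.** We construct $f_1,\dots,f_n$, orthonormal for $(\cdot,\cdot)_V$, such that $\rho_j=\sum_{i\le j}|\widehat{Vf_i}|^2$ satisfies

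$$
E_1^\nu+\dots+E_j^\nu\le k_l\max\,(P_{t_j}*\rho_j). \tag{5}
$$

Start with $\rho_0=0$, and suppose that $f_1,\dots,f_{j-1}$ have been chosen. Let $\eta$ be a maximum point of $P_{t_j}*\rho_{j-1}$. Then

$$
E_1^\nu+\dots+E_{j-1}^\nu\le k_l\,(P_{t_j}*\rho_{j-1})(\eta). \tag{6}
$$

This is trivial for $j=1$. For $j>1$ it follows from the induction hypothesis and (B).

Since $\dim X_j=j$, there is a nonzero $u\in X_j$ for which $f_j=e^{i\eta x}u$ satisfies the $j-1$ linear conditions $(f_j,f_i)_V=0$, $i<j$. By (3), $(u,u)_V>0$, so we may normalize $(f_j,f_j)_V=(u,u)_V=1$. Adding (4) and (6) gives (5).

**Step 3: Bessel.** Let $(e_m)$ be an orthonormal basis of $\mathcal G$. For every $\xi$, Bessel's inequality gives

$$
\rho_n(\xi)=\sum_m\sum_{i\le n}\big|(f_i,e^{i\xi x}e_m)_V\big|^2
\le\sum_m(e^{i\xi x}e_m,e^{i\xi x}e_m)_V=\int\operatorname{tr}V\,dx .
$$

Since $P_{t_n}$ is a probability density, (5) yields $\sum_{j\le n}E_j^\nu\le k_l\int\operatorname{tr}V\,dx$. This proves (1). ∎

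## 3. Larger exponents and higher dimensions

Since $|\xi|^{2l}\ge\sigma_d(\xi)$, it suffices to prove (2) for $T=S_d$. Put $R=k_l/C_{\nu,1}$ and $p=\gamma+d/(2l)$. By scaling in $\xi$, the right side of (2) equals

$$
R^d\iint\operatorname{tr}\big(\sigma_d(\xi)-V(x)\big)_-^\gamma\,\frac{dx\,d\xi}{(2\pi)^d}.
$$

**The case $d=1$, $\gamma>\nu$** (Aizenman–Lieb [AL]). For $\lambda>0$ we have $S_1-V+\lambda\ge S_1-(V-\lambda)_+$. Applying (1) to the potential $(V-\lambda)_+$ gives

$$
\operatorname{Tr}(S_1-V+\lambda)_-^\nu\le R\iint\operatorname{tr}\big(\sigma_1(\xi)-V(x)+\lambda\big)_-^\nu\,\frac{dx\,d\xi}{2\pi}.
$$

Multiply by $\lambda^{\gamma-\nu-1}$ and integrate over $\lambda>0$. For real $y$,

$$
\int_0^\infty\lambda^{\gamma-\nu-1}(y+\lambda)_-^\nu\,d\lambda=b\,y_-^\gamma,
$$

where $0<b<\infty$ does not depend on $y$. The factor $b$ cancels, and (2) follows.

**The case $d\ge2$** (Laptev–Weidl [LW]). We use induction on $d$. On $\mathcal G'=L^2(\mathbb R^{d-1};\mathcal G)$ define, for almost every $x_1$,

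$$
U(x_1)=\big(S_{d-1}-V(x_1,\cdot)\big)_- .
$$

This function is measurable, since the negative part depends norm-continuously on the potential in the norm $(\int\operatorname{tr}|V|^p)^{1/p}$. The induction hypothesis with exponent $\gamma+1/(2l)$ gives

$$
\int_{\mathbb R}\operatorname{tr}_{\mathcal G'}U^{\gamma+1/(2l)}\,dx_1\le R^{d-1}C_{\gamma+1/(2l),\,d-1}\int_{\mathbb R^d}\operatorname{tr}V^p\,dx .
$$

As forms in $L^2(\mathbb R;\mathcal G')$ we have $S_d-V\ge S_1-U$. The one-dimensional case, applied to $U$, therefore gives

$$
\operatorname{Tr}(S_d-V)_-^\gamma\le R^d\,C_{\gamma,1}\,C_{\gamma+1/(2l),\,d-1}\int_{\mathbb R^d}\operatorname{tr}V^p\,dx .
$$

Integrating first over $\xi_1$ in the definition of $C_{\gamma,d}$ shows that $C_{\gamma,d}=C_{\gamma,1}C_{\gamma+1/(2l),\,d-1}$. This completes the proof of Theorem 1. ∎

## 4. A better kernel: proof of Theorem 2

Steps 1–3 use only the following facts:

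- $\hat u\in L^1$ for $u\in H^l$;
- $P_t$ is an even probability density;
- $t(E)$ is increasing;
- (A) and (B) hold.

They therefore apply verbatim in any dimension $d<2l$, with $2\pi$, $\nu$, $k_l$ replaced by $(2\pi)^d$, $\nu_d$, $K_{l,d}$, once we have a suitable kernel.

Put $s=2l-d>0$ and

$$
m=(2\pi)^{-d}\int\frac{d\xi}{(1+|\xi|^2)^l}=\frac{\Gamma(l-d/2)}{(4\pi)^{d/2}\Gamma(l)},
\qquad
P_t(\xi)=\frac1{(2\pi)^dm}\,\frac{t^s}{(|\xi|^2+t^2)^l}.
$$

This is an even probability density. For $0<s<2$ it is the Poisson kernel of Caffarelli and Silvestre [CS]. We check what we need for all $s>0$.

**Verification of (A).** Let $l\ge1$. Since $\kappa+\nu_d=1$, convexity gives

$$
(|\xi|^2+t^2)^l\le\kappa^{1-l}|\xi|^{2l}+\nu_d^{1-l}t^{2l}.
$$

Define $t=t(E)$ by $E=(\kappa/\nu_d)^{l-1}t^{2l}$. The right side is then $\kappa^{1-l}(|\xi|^{2l}+E)$, so

$$
\frac1{(2\pi)^d}\,\frac{E^{\nu_d}}{|\xi|^{2l}+E}\le m\,\kappa^{1-l}(\kappa/\nu_d)^{(l-1)\nu_d}\,P_t(\xi)=K_{l,d}\,P_t(\xi).
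$$

If $l<1$, take $E=t^{2l}$ and use $(|\xi|^2+t^2)^l\le|\xi|^{2l}+t^{2l}$. This gives (A) with $K_{l,d}=m$.

**Verification of (B).** Let $r^2=|\xi|^2+t^2$ and $F=t^sr^{-2l}$. In $d+1$ variables, $\Delta r^{-2l}=2l(s+1)r^{-2l-2}$. Hence

$$
\Delta_{\xi,t}F=s(s-1)\,t^{s-2}r^{-2l}-2l(s-1)\,t^sr^{-2l-2}=\frac{s-1}{t}\,\partial_tF .
$$

Let $\rho\ge0$ be continuous and vanish at infinity. Differentiating under the integral, we see that $h(\eta,t)=(P_t*\rho)(\eta)$ solves

$$
\mathcal Lh=0,\qquad\text{where }\ \mathcal L=\Delta_{\eta,t}+\frac{1-s}{t}\,\partial_t .
$$

Moreover, $h\to0$ as $|\eta|+t\to\infty$. For compactly supported $\rho$ this follows from $F\le r^{-d}$, and the general case follows by uniform approximation.

Let $M=\max_\eta h(\eta,t_0)$, and suppose that $h(z)>M$ at some point $z$ with $t>t_0$. Choose $\varepsilon>0$ with $M+\varepsilon/t_0<h(z)$, and consider $w=h+\varepsilon/t$ on the half-space $t\ge t_0$. It is smaller than $w(z)$ on the boundary and outside a compact set. So it has an interior maximum, at which $\mathcal Lw\le0$. But $\mathcal Lw=\varepsilon(1+s)t^{-3}>0$. This contradiction proves (B), and with it the inequality of Theorem 2.

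**Comparison of constants.** Let $d=1$ and $l>1$, so that $k_l=\kappa^\kappa\nu^\nu$. The tangent to $y^l$ at $y=1/\nu$ gives

$$
(1+\xi^2)^l\ge l\,\nu^{1-l}\,(\xi^2+\kappa/\nu),
$$

with strict inequality almost everywhere. Integrating the reciprocals gives $m<\kappa^{1/2}\nu^{l-1/2}=k_l^{\,l}$. Thus $K_{l,1}=m\,k_l^{1-l}<k_l$.

Section 3 does not use the value of the constant in (1), so it applies with $K_{l,1}$ as well. ∎

## 5. Proof of Theorem 3

We use the idea of [FÖ] of placing a second point mass at a zero of the first eigenfunction. A second-moment argument supplies the zero and replaces their analysis of the differential equation.

The Green function of $(-\Delta)^l+E$ is

$$
G_E(x)=(2\pi)^{-d}\int\frac{e^{ix\cdot\xi}}{|\xi|^{2l}+E}\,d\xi=E^{-\nu_d}\,G(E^{1/(2l)}x),\qquad G=G_1 .
$$

It is real, even and continuous, and belongs to $H^l$. By Cauchy–Schwarz,

$$
\|u\|_\infty^2\le G_E(0)\,(2\pi)^{-d}\int(|\xi|^{2l}+E)|\hat u|^2\,d\xi .
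$$

Together with (3), this gives $E_1^{\nu_d}\le G(0)\int V$. Hence $L^0\le G(0)$, and it remains to show that $L>G(0)$.

**The function $G$ takes a negative value.** Suppose that $G\ge0$. Testing against Gaussians and using monotone convergence shows that $G$ is a probability density. Its Fourier transform is $(1+|\xi|^{2l})^{-1}$. Since $l>1$, Fatou's lemma gives

$$
\int x_1^2\,G\,dx\le\liminf_{\tau\downarrow0}\frac2{\tau^2}\int(1-\cos\tau x_1)\,G\,dx\le\lim_{\tau\downarrow0}2\tau^{2l-2}=0,
$$

which is impossible.

So choose $b$ with $G(b)<0$. Since $G(0)>0$, there is $\theta\in(0,1)$ such that $G$ vanishes at $a=\theta b$. Put $E=\theta^{-2l}>1$. Then $G_E(a)=E^{-\nu_d}G(b)\ne0$.

**Two point masses.** Define

$$
\alpha=\frac1{G(0)},\qquad c=\frac{\alpha\,G_E(a)}{1-E^{-\nu_d}},\qquad v=c\,G_E+G_E(\cdot-a).
$$

Then $\alpha v(0)=c$ and $v(a)=c\,G_E(a)+G_E(0)>G_E(0)$. Thus $\beta=1/v(a)$ satisfies $0<\beta<E^{\nu_d}/G(0)$. For the measure $\mu=\alpha\delta_0+\beta\delta_a$ we have

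$$
\big((-\Delta)^l+1\big)G=\delta_0=\mu G,\qquad\big((-\Delta)^l+E\big)v=c\,\delta_0+\delta_a=\mu v .
$$

So the form of $(-\Delta)^l-\mu$, restricted to the span of $G$ and $v$, has eigenvalues $-1$ and $-E$.

Mollify $\mu$ to obtain nonnegative potentials of integral $\alpha+\beta$. Their forms converge to that of $\mu$ on this two-dimensional space of continuous functions. The min–max principle gives

$$
L\,(\alpha+\beta)\ge1+E^{\nu_d}>G(0)\,(\alpha+\beta).
$$

Therefore $L>G(0)\ge L^0$. ∎
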